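# Bayesian Trading in Information Markets Is Hard

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the computations of Bayesian traders in the information market of Feigenbaum, Fortnow, Pennock and Sami. Each trader holds one private bit and repeatedly bids the expected payoff of a security, and the market announces the average bid. For threshold securities the price is known to reach the true payoff, but the complexity of the traders' updates was left open. We show that these updates are NP-hard even to approximate: one cannot efficiently tell a bid of zero from a bid exponentially close to one. This holds for independent signals and polynomially bounded weights, with prices rounded to $O(\log n)$ bits. With exact prices it holds in the second round, for the security that pays when at least two bits equal one. Computing exact bids is complete for $\mathrm{FP}^{\#\mathrm P}$. In contrast, the same markets are tractable if individual bids are published.

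**Keywords:** Information Markets, Bayesian Learning, Information Aggregation, Computational Complexity

## 1. Introduction

A prediction market is meant to collect information that is scattered among its participants. The usual explanation is that traders learn from prices. A trader who sees an unexpected price works out what the others must know and revises her bid, which moves the price again.

McKelvey and Page (1986) and Nielsen et al. (1990) made this explanation precise. They showed that Bayesian agents who repeatedly observe an aggregate of their expectations reach consensus. Feigenbaum et al. (2005) asked which functions such a process computes. In their market, $n$ traders hold one bit each and trade a security that pays a Boolean function of the bits. The price converges to the true payoff under every prior if and only if the function is a weighted threshold function. In that case $n$ rounds suffice.

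This guarantee counts rounds of trading, and it treats the work done by a trader between rounds as free. Feigenbaum et al. list the complexity of that work among their open problems, along with the effect of limited price precision. To our knowledge the complexity question has remained unanswered. We answer it here, both for exact prices and for rounded ones.

### 1.1. Our contributions

Bids are trivially hard to compute if the prior or the payoff is itself hard to reason about. We therefore concentrate on independent signals and threshold securities with polynomially bounded weights. First-round bids can then be computed exactly in polynomial time, so any difficulty comes from interpreting prices.

Section 3 contains our two main results. Theorem 1 shows that approximating a bid is NP-hard even when the market announces only the total bid, rounded to the nearest integer. Theorem 2 shows that, with exact prices, a single round of trading is enough to make approximation NP-hard and exact computation #P-hard. Both results extend to the plain majority security. They are worst-case results, and the hard price histories have exponentially small probability.

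Section 4 gives complementary upper bounds. All bids can be computed with a #P oracle. No oracle is needed if individual bids are published in place of their average. We also show that prices with $O(\log n)$ bits suffice for Bayesian traders to learn the payoff when the weights are polynomially bounded. Thus Theorem 1 applies to markets that would aggregate information if their traders could do the required computations.

### 1.2. Related work

The closest results concern Bayesian agents on networks. Hązła et al. (2021) prove that their beliefs are NP-hard to approximate, and Hązła et al. (2019) prove PSPACE-hardness for binary actions. Both of our reductions use a technique of the former paper. A rare history is made consistent with the witnesses of an NP problem and with fallback signal profiles, and the probabilities are set so that witnesses dominate the posterior whenever they exist. In those papers, the reduction writes its constraints into the network by choosing who observes whom. A market has no network. Everyone sees the same number in each round, and that number is determined by the traders' own beliefs.

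Aspnes et al. (2001) show that predicting a market from its history is hard, by encoding linear inequalities in the price movements. We also extract one constraint at a time from a price history. Their traders, however, follow prescribed strategies that the reduction may choose, whereas ours must bid their posterior expectations. Other hardness results concern the market operator: pricing in combinatorial markets is #P-hard (Chen et al. 2008), and selecting informative securities is NP-hard (Chen et al. 2012).

Ueda (2020) studies the equilibrium prices of Boolean securities in the model that we use. In experiments, McKelvey and Page (1990) find that subjects infer less from a public aggregate than perfect Bayesians would.

## 2. The Information Market Model

There are $n$ traders, and trader $i$ privately observes a bit $x_i$. The profile $x\in\{0,1\}^n$ is drawn from a common prior. Unless stated otherwise, the bits are independent and $\pi_i=\Pr[x_i=1]$ is rational. A *threshold security* pays
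$$f(x)=\mathbf 1\{w\cdot x\ge\theta\},$$
where the weights $w_i$ and the threshold $\theta$ are integers.

In round $t=1,2,\ldots$, trader $i$ knows the history $h_t=(p_1,\ldots,p_{t-1})$ of announced prices and bids
$$b_{i,t}=\mathbb E[f(x)\mid x_i,h_t].$$
The clearing price is $\bar p_t=\frac1n\sum_i b_{i,t}$. With *exact prices*, the market announces $p_t=\bar p_t$. With *tick* $\tau$, where $1/\tau$ is an integer, it announces the multiple of $\tau$ nearest to $\bar p_t$, breaking ties downward. The prior, the security and these rules are common knowledge.

The *public set* $\mathcal S_t$ consists of the profiles of positive probability that generate $h_t$. A trader's bid is the expectation of $f$ given her own bit and the event $x\in\mathcal S_t$.

**Problem 1 (BID).** Given the prior, the security, the tick (if any), a history $h_t$ of positive probability, a trader $i$, and a value of $x_i$ consistent with $h_t$, compute $b_{i,t}$.

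All numbers in the input are written in binary.

### 2.1. Odds Notation

We usually specify a prior by the odds $o_i=\pi_i/(1-\pi_i)$. The probability of a profile $x$ is proportional to its *mass* $\prod_{i:x_i=1}o_i$.

**Example 1 (The First Price).** Let $f(x)=\mathbf 1\{\sum_i x_i\ge2\}$, and write $Q=\prod_j(1-\pi_j)$ and $Y=\sum_j o_j$. The two possible first bids of trader $i$ differ by the probability that exactly one other bit equals one. This probability is $Q\,d(o_i)$, where
$$d(o)=(1+o)(Y-o).\tag{1}$$
Therefore, observing the exact first price is equivalent to observing $\sum_i d(o_i)x_i$.

## 3. Hardness of Bayesian Bids

We begin with rounded prices.

**Theorem 1 (Rounded Prices).** *Consider markets with independent signals, weights of absolute value $O(n^5)$, and tick $\tau=1/n$. It is NP-hard to distinguish instances of BID with $b_{i,t}=0$ from instances with $b_{i,t}\ge1-2^{-n}$. The same holds with tick $1/(nK)$, for any positive integer $K$ computable from $n$ in polynomial time.*

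*Proof sketch.* The full proof is in Appendix A. We reduce from 3-DIMENSIONAL MATCHING. There is a trader for each triple, and two slack traders for each element. We make the market reveal, one element at a time, that exactly one of the traders attached to that element holds a one.

The weighted sum is most likely to fall short of the threshold by a known gap. Only the traders attached to the current element have enough weight to close it. Those among them who hold a one bid almost one, and everyone else bids almost zero. The rounded price therefore counts them.

Once the count is known to be one, the sum most likely exceeds the threshold, and we must open a new gap. A group of clock traders does this. Exactly one of them holds a one, and each successive clock trader is far less likely to be that trader. The next price rules out the currently most likely candidate. The new favorite has a more negative weight, which opens the gap for the next element.

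Throughout this process every bid is close to zero or one for a simple reason, regardless of the matching instance. After the last element, the triples holding a one form a matching. The security then pays if and only if the matching is perfect, and the posterior concentrates on perfect matchings whenever there are any. ∎

**Remark 1.** The hard bids are not close calls. A trader who is limited to polynomial time cannot, in general, tell whether the security is certainly worthless or almost certainly pays.

With exact prices, hardness appears as early as possible and for a fixed security.

**Theorem 2 (Exact Prices).** *Consider markets with independent signals, exact prices, and the security $f(x)=\mathbf 1\{\sum_i x_i\ge2\}$. It is NP-hard to distinguish instances of BID with $b_{i,2}=0$ from instances with $b_{i,2}\ge1-2^{-\Omega(n)}$. Computing $b_{i,2}$ exactly is #P-hard.*

*Proof sketch.* The full proof is in Appendix B. We reduce from PARTITION. Most traders have odds that are small perturbations of $2$. Since (1) is quadratic, the first price reveals three facts about those who hold a one: their number, the sum of their perturbations, and the sum of the squared perturbations. We choose the perturbations so that these three constraints encode a partition. We also arrange for one fallback trader to produce the same price on her own. The security pays in the first case and does not pay in the second. ∎

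In the rest of this section we examine the assumptions behind these results.

### 3.1. Majority Securities

Unequal weights are not essential if traders may share information. Say that a prior is *grouped* if the traders are divided into groups of equal size, each group has its own independent coin (possibly deterministic), and each member observes either that coin or its negation.

**Corollary 1 (Majority).** *For the majority security, approximating a bid within any fixed additive error below $1/2$ is NP-hard in each of these settings:*

*(i) the prior is grouped and the tick is at least $n^{-c}$, for any fixed $c>0$;*

*(ii) the signals are independent (some of them deterministic), prices are exact, and $t=2$.*

The proof is in Appendix C.

### 3.2. Inexact Traders and Outside Observers

Theorem 1 does not depend on delicate rounding. Before the hard round, every bid in our construction is within $\tau/4$ of zero or one. The announced prices would be unchanged if each trader made an additional error smaller than $\tau/4$.

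The difficulty also does not come from a trader's ignorance of the other bits. Appendix A gives an explicit profile at which it is NP-hard to decide whether a specified announced price equals $1$ or $1-2/n$. Even an observer who knows every signal cannot efficiently predict the market.

### 3.3. Worst-Case and Typical Histories

Our reductions use unlikely histories, so they do not exclude an efficient rule that bids correctly on most profiles. Each reduction also uses exponential precision in one place. In Theorem 1, some signals have exponentially small probability. In Theorem 2, all odds lie between $2$ and $O(n^2)$, but the prior and the price are specified to polynomially many digits.

## 4. Algorithms and Convergence

### 4.1. Computing Bids with an Oracle

The public set can be represented implicitly by the bids that the traders would have made. This gives an upper bound that matches Theorem 2.

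**Theorem 3 (Complexity of BID).** *BID belongs to $\mathrm{FP}^{\#\mathrm P}$, and it is complete for this class under polynomial-time Turing reductions. For polynomially bounded weights, second-round bids can be approximated within a factor $1+\varepsilon$ in randomized time polynomial in the input length and $1/\varepsilon$, using an NP oracle.*

*Proof.* Suppose we have tabulated the bids of every trader, for each possible value of her bit, in all rounds before $t$. We can then test membership in $\mathcal S_t$ in polynomial time by recomputing the prices.

Let $\Delta$ be the product of the denominators of the $\pi_i$. For $a\in\{0,1\}$, the quantities
$$\Delta\Pr[x\in\mathcal S_t,\ x_i=a]\qquad\text{and}\qquad\Delta\Pr[x\in\mathcal S_t,\ x_i=a,\ f(x)=1]$$
are #P functions with values at most $\Delta$. Their ratios give the table for round $t$. The bit length of its entries does not grow with $t$, so the whole computation takes polynomial time. Completeness follows from Theorem 2.

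For bounded weights, dynamic programming over partial sums gives the first table without an oracle. The two counts for round two can then be approximated with an NP oracle (Stockmeyer 1985). ∎

### 4.2. Public Bids

Suppose that the market publishes every bid, either exactly or rounded. As for agents on a complete graph (Mossel and Tamuz 2013), the posterior then keeps its product form.

**Proposition 1 (Public Bids).** *With independent signals and public bids, all bids can be computed in time polynomial in the input length and $\max_i|w_i|$.*

*Proof.* Given the history, each published bid is a function of a single bit. It either reveals that bit or carries no information. By induction the public set is a subcube, so the unrevealed bits remain independent with their original probabilities. Each bid is then computed by dynamic programming over partial sums. ∎

In particular, the markets of Theorems 1 and 2 are hard only because bids are averaged.

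### 4.3. Aggregation with Rounded Prices

The next statement is a quantitative version of the convergence theorem of Feigenbaum et al. (2005). It holds for every prior, and its proof is in Appendix D.

**Proposition 2 (Convergence).** *Let $w\ne0$, $\Lambda=n\|w\|_2^2$ and $0<\delta<1$. If $\tau\le\delta/\Lambda$, then $\mathbb E(\bar p_t-f(x))^2\le\delta$ for all $t\ge1+\Lambda^2/\delta^5$.*

Taking $K$ to be a sufficiently large polynomial in Theorem 1 gives markets that satisfy this guarantee, use $O(\log n)$ bits per price, and have NP-hard bids.

## 5. Conclusions, Open Problems, and Future Directions

A threshold security lets a Bayesian market find the truth in few rounds. We have shown that, unless P = NP, no polynomial-time rule always approximates the bids on which this guarantee rests. This remains true for independent signals, small weights and coarse prices.

Two questions seem most natural. The first is whether bids are hard on typical profiles when the signals are independent and the security is a threshold function. The second is whether hardness persists when the weights, the inverse tick and the denominators of the prior are all polynomially bounded.

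## Appendix A. Proof of Theorem 1 (Matching Reduction)

An instance of 3-DIMENSIONAL MATCHING consists of disjoint sets $X_1,X_2,X_3$ of size $q$ and $m\ge q$ triples in $X_1\times X_2\times X_3$. It is NP-complete to decide whether there is a perfect matching, that is, a family of $q$ disjoint triples (Karp 1972).

Let $L=3q$. List the elements as $e_1,\ldots,e_L$, starting with $X_1$ and ending with $X_3$.

### A.1. The Market

There are $n=m+9q$ traders. With $\gamma=2^{-2n-5}/K$, they are:

- one *triple trader* for each triple, with odds $\gamma^3$;
- two *slack traders* for each element $e_k$, with odds $\gamma$ if $k\le2q$ and odds $\gamma^2$ if $k>2q$;
- $L$ *clock traders*, where the $j$-th has bit $c_j$ and odds $\gamma^j$.

Note that $n\gamma\le\tau/4$.

Let $C_k$ consist of the two slack traders of $e_k$ and the traders of all triples containing $e_k$. Put $Z_k=\sum_{i\in C_k}x_i$. Let $\mu$ be the number of triple traders holding a one, minus $q$, so that $|\mu|\le m$. We say that the clock *reads* $j\ge1$ if $c_j$ is the only clock bit equal to one. It reads $0$ if all clock bits are zero.

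Let $M=8(q+m)$. For $k=(\varphi-1)q+r$ with $\varphi\in\{1,2,3\}$ and $1\le r\le q$, define
$$\sigma_k=M^{4-\varphi},\qquad A_k=(q-r+1)\sigma_k,\qquad G_k=A_k-\sigma_k/2.$$
Also set $G_{L+1}=0$ and
$$B_j=A_1+\cdots+A_j+G_{j+1}-G_1\qquad(0\le j\le L).$$
Then $B_0=0$, and $B_j-B_{j-1}=\sigma_j/2+G_{j+1}>0$.

The security pays if and only if $H(x)\ge0$, where
$$H(x)=\sum_{k=1}^L A_kZ_k-\sum_{j=1}^L B_jc_j+\mu-G_1.$$
This is a threshold security with integer weights of absolute value $O(n^5)$. Substituting the definition of $B_j$ gives the following.

**Fact 1.** *If $Z_1=\cdots=Z_s=1$ and the clock reads $j$, then*
$$H=\sum_{u\le s}A_u-\sum_{u\le j}A_u-G_{j+1}+\sum_{u>s}A_uZ_u+\mu .$$
*With the other bits fixed, this expression is decreasing in $j$.*

**Fact 2.** *For every $k$ we have $m\le\sigma_k/4$, and for every trader $i$,*
$$m+\sum_{u>k:\ i\in C_u}A_u\le A_k-\tfrac34\sigma_k .$$

*Proof.* The trader belongs to at most one $C_u$ in each of the three blocks $X_1,X_2,X_3$. A later index in the block of $k$ contributes at most $A_k-\sigma_k$, which is nonnegative. Later blocks contribute at most $2q\sigma_k/M$ in total. Finally, $m\le m\sigma_k/M$ and $(2q+m)/M\le1/4$. ∎

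### A.2. What Each Trader Believes

Let $U_1=\{0,1\}^n$, and define
$$U_k=\{Z_1=\cdots=Z_{k-1}=1,\ \text{the clock reads some } j\ge k-1\}\qquad(2\le k\le L),$$
$$V_k=U_k\cap\{Z_k=1\}\qquad(1\le k\le L).$$
These will be the public sets in rounds $2k-1$ and $2k$, respectively.

Fix one of these sets, and let $s$ be the number of constraints $Z_u=1$ that it imposes. Call a trader *fresh* if she belongs to some $C_u$ with $u>s$. Fix a trader $i$ and a value of her bit that is consistent with the set. Let $\ell$ be the smallest clock reading that is consistent with the set and with this bit.

**Lemma 1.** *Conditioned on the set and on $x_i$, with probability at least $1-n\gamma$ the clock reads $\ell$ and every fresh trader other than $i$ holds a zero.*

*Proof.* The conditioning constrains the clock bits and the other bits separately, so these two groups remain independent.

In $U_1$ and $V_1$, each clock trader other than $i$ holds a one with probability at most $\gamma$. In the other sets, reading $j$ has mass $\gamma^j$. In both cases the clock reads $\ell$ with probability at least $1-L\gamma$.

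Now let $i'\ne i$ be fresh. For each $u\le s$ with $i'\in C_u$, fix a slack trader of $e_u$ other than $i$. Given a profile in the conditioning event with $x_{i'}=1$, change $x_{i'}$ to zero and change the bits of these slack traders to one. Those bits were zero, because $Z_u=1$. This map is injective and preserves the conditioning event.

If $i'$ is a slack trader, no other bit changes, and the mass is multiplied by at least $1/\gamma$. If $i'$ is a triple trader, her element of $X_3$ has index greater than $s$. Hence a factor $\gamma^3$ is replaced by at most two factors $\gamma$, and again the mass is multiplied by at least $1/\gamma$. It follows that $x_{i'}=1$ has conditional probability at most $\gamma$. A union bound completes the proof. ∎

We call the event in Lemma 1 the *likely event* of trader $i$. If $f$ is constant on it, her bid is within $n\gamma$ of that constant.

**Lemma 2.** *Suppose that the public set is $U_k$. A trader in $C_k$ who holds a one bids within $n\gamma$ of one. Every other trader bids within $n\gamma$ of zero.*

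*Proof.* Here $s=k-1$ and $\ell\ge k-1$. If $i\in C_k$ and $x_i=1$, then $i$ is not a clock trader, so $\ell=k-1$. On her likely event, Facts 1 and 2 give
$$H\ge-G_k+A_k-m\ge\sigma_k/4>0.$$
Otherwise $Z_k=0$ on her likely event, and only $i$ can contribute to $Z_u$ for $u>k$. Therefore
$$H\le-G_k+A_k-\tfrac34\sigma_k=-\sigma_k/4<0.\qquad∎$$

**Lemma 3.** *Suppose that the public set is $V_k$. A trader with $\ell=k-1$ bids within $n\gamma$ of one. If $k<L$, a trader with $\ell\ge k$ bids within $n\gamma$ of zero.*

*Proof.* Here $s=k$. If $\ell=k-1$, then $H\ge A_k-G_k-m>0$ on the likely event. If $\ell\ge k$, then $i$ is a clock trader, so all fresh traders hold zeros on her likely event. For $k<L$ this gives
$$H\le-G_{k+1}+m\le-M/2+m<0.\qquad∎$$

### A.3. The Price History

In the situations of Lemma 2, and of Lemma 3 with $k<L$, the clearing price is within $\tau/4$ of a multiple of $1/n$. That multiple is the announced price.

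- From $U_k$, the announced price is $Z_k/n$. The price $1/n$ therefore leads to the public set $V_k$.
- In $V_1$, the traders with $\ell\ge1$ are exactly the clock traders who hold a one. The announced price is $1-\frac1n\sum_jc_j$, and the price $1-1/n$ leads to $U_2$.
- In $V_k$ with $2\le k<L$, if the clock reads $k-1$, then every trader has $\ell=k-1$. If it reads $j\ge k$, then exactly two traders have $\ell\ge k$, namely clock traders $j$ and $k-1$. The price $1-2/n$ therefore leads to $U_{k+1}$.

The reduction outputs these $2L-1$ prices as the history. By induction, $\mathcal S_{2L}=V_L$.

This history has positive probability. It is generated by the profile $x^\circ$ in which the clock reads $L$, every triple trader holds a zero, and the first slack trader of each element holds a one while the second holds a zero.

We ask for the bid $b$ of the last clock trader in round $2L$, given that $c_L=1$. The whole instance is constructed in polynomial time.

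### A.4. The Bid in the YES and NO Cases

The last clock trader knows that $Z_1=\cdots=Z_L=1$ and that the clock reads $L$. The triples whose traders hold a one therefore form a matching. By Fact 1 we have $H=\mu$, so the security pays exactly when this matching is perfect.

Each element missed by the matching is covered by one of its two slack traders. Omitting the common clock factor, the profiles that correspond to a given matching of size $a$ have total mass
$$\gamma^{3a}\big((2\gamma)(2\gamma)(2\gamma^2)\big)^{q-a}=\gamma^{3q}(8\gamma)^{q-a}.$$

In the NO case there is no perfect matching, and $b=0$. In the YES case, some matching has mass $\gamma^{3q}$. There are at most $2^m$ imperfect matchings, each of mass at most $8\gamma\cdot\gamma^{3q}$. Hence
$$b\ge1-2^{m+3}\gamma\ge1-2^{-n}.$$
This proves Theorem 1. ∎

Finally, we verify the claim of Section 3.2. At the profile $x^\circ$, clock traders $L-1$ and $L$ both know that the clock reads $L$, and both bid $b$ in round $2L$. By Lemma 3, everyone else bids within $\tau/4$ of one. Since $2^{m+4}\gamma/n<\tau/4$, the announced price is $1$ in the YES case and $1-2/n$ in the NO case.

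## Appendix B. Proof of Theorem 2 (Partition Reduction)

Given positive integers $a_1,\ldots,a_m$, PARTITION asks for a sign vector $s\in\{\pm1\}^m$ with $\sum_js_ja_j=0$. Deciding whether one exists is NP-complete (Karp 1972), and counting them is #P-complete (Simon 1977).

### B.1. Matching Two Moments

We first convert the instance into a subset-sum problem with two moment constraints. Problems of this kind are studied by Gandikota et al. (2018); we need only the following simple gadget.

Let $R=10\sum_ja_j$. For each $j$ and each sign $s\in\{\pm1\}$, create two *item traders*, labeled by the positive integers
$$\xi=R^j+2sa_j\quad\text{(first kind)},\qquad\xi=2R^j-sa_j\quad\text{(second kind)}.$$
Put $\Xi_1=3\sum_jR^j$ and $\Xi_2=5\sum_j(R^{2j}+a_j^2)$.

**Lemma 4.** *A set $I$ of item traders satisfies $\sum_I\xi=\Xi_1$ and $\sum_I\xi^2=\Xi_2$ if and only if, for some solution $s$ of the PARTITION instance, $I$ consists of the two traders with sign $s_j$ for each $j$.*

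*Proof.* We use the fact that if $\sum_{j\ge0}\lambda_jR^j=0$ for integers $|\lambda_j|<R$, then all $\lambda_j$ vanish.

Let $\nu_j,\nu_j'\in\{0,1,2\}$ count the members of $I$ of the first and second kind with index $j$. Let $s_j,s_j'\in\{-1,0,1\}$ be the sums of their signs. The first equation reads
$$\sum_j(\nu_j+2\nu_j'-3)R^j+\sum_j(2s_j-s_j')a_j=0.$$
It holds if and only if $\nu_j=\nu_j'=1$ for every $j$ and $\sum_j(2s_j-s_j')a_j=0$. In that case $s_j,s_j'\in\{\pm1\}$, and
$$\sum_I\xi^2-\Xi_2=\sum_j4a_j(s_j-s_j')R^j.$$
This vanishes if and only if $s=s'$. The remaining condition is then $\sum_js_ja_j=0$. ∎

### B.2. The Market

Let $\Xi$ be the sum of $\xi^2$ over all $4m$ item traders, and let $\delta=1/(20\cdot2^m\,\Xi)$. The item trader with label $\xi$ has odds $2+\delta\xi$. We add a fallback trader $F$ and a balancing trader $B$, so that $n=4m+2$. Define
$$o_F=6m+\delta\Xi_1,\qquad\kappa=12m+5\delta\Xi_1+\delta^2\Xi_2,\qquad Y=o_F(o_F+1)-\kappa .$$
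Choose $o_B$ so that the odds of all traders sum to $Y$.

Since $\delta\Xi\le1/40$, we have
$$6m\le o_F<7m,\qquad Y\ge36m^2-6m-1\ge29m,\qquad14m\le Y-o_B\le14m+1.$$
In particular $o_B>0$, so the prior is well defined. Moreover, $d(o_i)>0$ for every trader.

The history consists of the first price at the profile in which only $F$ holds a one. This price is computable in polynomial time. By Example 1,
$$\mathcal S_2=\Big\{x:\sum_id(o_i)x_i=D\Big\},\qquad D=d(o_F)=o_FY-\kappa .$$
We ask for the second-round bid $b$ of trader $B$, given that $x_B=0$.

### B.3. The Public Set

Since $1+o_B\ge Y-14m\ge Y/2$, we have $d(o_B)\ge7mY>D$. Hence $x_B=0$ throughout $\mathcal S_2$. If $x_F=1$, then all other bits must be zero.

Suppose that $x_F=0$, and let $I$ be the set of item traders holding a one. We have
$$d(2+\delta\xi)=3(Y-2)+(Y-5)\delta\xi-\delta^2\xi^2,$$
$$D=6m(Y-2)+(Y-5)\delta\Xi_1-\delta^2\Xi_2 .$$
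Thus the profile lies in $\mathcal S_2$ if and only if
$$3(Y-2)\big(|I|-2m\big)+(Y-5)\,\delta\Big(\sum_I\xi-\Xi_1\Big)-\delta^2\Big(\sum_I\xi^2-\Xi_2\Big)=0.$$

The three differences in this equation are integers, and the last two have absolute value at most $\Xi$. The second and third terms together are smaller in absolute value than $3(Y-2)$, so $|I|=2m$. The third term is smaller in absolute value than $(Y-5)\delta$, so $\sum_I\xi=\Xi_1$. It follows that $\sum_I\xi^2=\Xi_2$.

By Lemma 4, $\mathcal S_2$ consists of the fallback profile, at which $f=0$, and one profile for each PARTITION solution, at which $f=1$.

### B.4. The Bid in the YES and NO Cases

Let $N$ be the number of solutions, and let $W$ be the total mass of their profiles. Then $b=W/(W+o_F)$. Each solution profile has mass between $4^m$ and
$$4^me^{\delta\Xi/2}\le4^m(1+2^{-m}/20).$$

In the NO case, $b=0$. In the YES case, $b\ge1-7m/4^m=1-2^{-\Omega(n)}$.

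Finally, $N\le2^m$ implies $N\le W/4^m\le N+1/20$. The exact bid therefore determines
$$N=\left\lfloor\frac{o_F\,b}{4^m(1-b)}\right\rfloor,$$
which proves #P-hardness. ∎

## Appendix C. Proof of Corollary 1

(i) Take the market of Appendix A with $K=1$, and add a trader whose bit is always zero. She is neither fresh nor a clock trader, so the proof is unchanged once $n$ counts her. Her weight does not affect the payoff, and we choose it so that $\sum_iw_i=2\theta-1$.

Let $W$ be an even integer, bounded by a polynomial in $n$, with $W\ge2\max_i|w_i|$ and $W\ge n^{1/c}$. Replace trader $i$ by a group of $W$ traders. Of these, $W/2+w_i$ observe $x_i$, and the rest observe $1-x_i$. The number of ones, minus half the number of traders, is
$$2w\cdot x-\sum_iw_i=2(w\cdot x-\theta)+1.$$
Hence the majority security pays $f(x)$.

By induction on the round, each member of a group bids what the original trader would bid, and all prices are unchanged. The new market has $n'=nW$ traders and tick $1/n\ge(n')^{-c}$.

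(ii) Add $n-3$ traders whose bits are always one to the market of Appendix B. A majority of the $2n-3$ bits equal one exactly when at least two of the original bits do. The first bids of the new traders are known constants, computable in polynomial time. The first price therefore carries the same information as before. ∎

## Appendix D. Proof of Proposition 2

We use a covariance inequality for weighted majorities, as in Häggström et al. (2006). Condition on $h_t$, and let $v=\operatorname{Var}(f)$. Since the weights and the threshold are integers, $w\cdot x$ is at least $\theta$ when $f=1$ and at most $\theta-1$ when $f=0$. Hence
$$\sum_iw_i\operatorname{Cov}(f,x_i)\ge v.$$

The bid $b_{i,t}$ is the conditional expectation of $f$ given one bit, so $\operatorname{Cov}(f,b_{i,t})\ge4\operatorname{Cov}(f,x_i)^2$. By the Cauchy–Schwarz inequality, $\operatorname{Cov}(f,\bar p_t)\ge4v^2/\Lambda$. Rounding changes this covariance by at most $\frac\tau2\,\mathbb E|f-\mathbb Ef|=\tau v$.

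If $v\ge\delta/2$, it follows that
$$\operatorname{Cov}(f,p_t)\ge2v^2/\Lambda\ge\delta^2/(2\Lambda).$$
Since $\operatorname{Var}(p_t)\le1/4$, observing $p_t$ lowers the conditional variance of $f$ by at least $\delta^4/\Lambda^2$ in expectation.

Now let $v_t=\operatorname{Var}(f\mid h_t)$. The sequence $\mathbb Ev_t$ is nonincreasing and starts at a value of at most $1/4$. If $\mathbb Ev_t>\delta$, then $\Pr[v_t\ge\delta/2]\ge2\delta$, and so
$$\mathbb Ev_{t+1}\le\mathbb Ev_t-2\delta^5/\Lambda^2.$$
Therefore $\mathbb Ev_t\le\delta$ for $t\ge1+\Lambda^2/\delta^5$. For such $t$, convexity gives
$$\mathbb E(\bar p_t-f)^2\le\frac1n\sum_i\mathbb E(b_{i,t}-f)^2\le\mathbb Ev_t\le\delta.\qquad∎$$
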